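\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\let\eps=\varepsilon
\def\Gnp{G_{n,p}}
\def\E{\mathbb E}
\def\pcov{p_{\mathrm{cov}}}
\def\ppack{p_{\mathrm{pack}}}

\title{Clique factors in randomly perturbed graphs: across the transition points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an $n$-vertex graph of minimum degree at least $\delta$. How large does $p$ have to be for $G\cup\Gnp$ to contain a $K_r$-factor with high probability? The order of magnitude is known when $\delta/n$ is constant, and it jumps at the transition points $\delta/n=1-s/r$.

We treat arbitrary $\delta=\delta(n)$ and describe how the threshold passes through these jumps. We give an explicit probability which suffices for all $r$ and $\delta$. For $r\le7$ it is optimal up to a constant factor for every $\delta$. For larger $r$ the same is true, except possibly in one narrow window above each transition point with odd $s\ge7$. There optimality follows from a pseudorandom form of the K\H{o}v\'ari--S\'os--Tur\'an conjecture.
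\end{abstract}

\maketitle

\section{Introduction}

A \emph{$K_r$-factor} of a graph is a family of vertex-disjoint copies of $K_r$ covering all its vertices. Suppose that $r$ divides the number of vertices $n$. Hajnal and Szemer\'edi~\cite{HS} proved that minimum degree $(1-1/r)n$ forces a $K_r$-factor. Johansson, Kahn and Vu~\cite{JKV} proved that the threshold for a $K_r$-factor in $\Gnp$ is $n^{-2/r}(\log n)^{1/\binom r2}$. The \emph{randomly perturbed} model of Bohman, Frieze and Martin~\cite{BFM} links the two results. Given $\delta$, one asks for the order of magnitude of the least $p$ such that, for every $G$ with $\delta(G)\ge\delta$, the graph $G\cup\Gnp$ has a $K_r$-factor with high probability (w.h.p.). We call this the \emph{threshold}.

For $\delta=\alpha n$ with $\alpha$ fixed, the problem has been solved. Put
\[
\varphi=\varphi(s)=\frac{2s}{(s-1)(s+2)}\qquad\text{and}\qquad p_s=n^{-\varphi}.
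\]

\begin{thm}[\cite{AKR,AKRT,BTW,BPSS,HMT}]\label{t:known}
Let $1<s\le r$ and $\delta=\alpha n$.
\begin{enumerate}
\item[(i)] If $1-\frac sr<\alpha<1-\frac{s-1}r$, then the threshold is $n^{-2/s}$.
\item[(ii)] If $s<r$ and $\alpha=1-\frac sr$, then the threshold is $p_s$ for $s\ge3$ and $(\log n)/n$ for $s=2$.
\end{enumerate}
\end{thm}

Part (i) is due to Balogh, Treglown and Wagner~\cite{BTW} for $s=r$, and to Han, Morris and Treglown~\cite{HMT} in general. Part (ii) was proved by B\"ottcher, Parczyk, Sgueglia and Skokan~\cite{BPSS} for $r=3$, by Antoniuk, Kam\v cev and Reiher~\cite{AKR} for $s\ge r/2$, and by these three authors together with Tukara~\cite{AKRT} in the remaining cases.

For $s\ge3$ the threshold thus drops from $n^{-2/(s+1)}$ to $p_s$ and then to $n^{-2/s}$ while $\delta$ changes by only $o(n)$, and Theorem~\ref{t:known} does not say how. For $r=4$, the behaviour around $\delta=n/4$ was asked for in~\cite[Problem~9.3]{BPSS}. For perfect matchings the answer is known near both ends of the range of $\delta$, by work of Hahn-Klimroth, Maesaka, Mogge, Mohr and Parczyk~\cite{HMMMP} and of Espuny D\'iaz and Razafindravola~\cite{ER}. The former paper also points out the difficulty of triangle factors when $\delta=o(n)$.

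Every integer $0\le\delta<(1-1/r)n$ can be written as
\begin{equation}\label{e:delta}
\delta=\Bigl(1-\frac sr\Bigr)n+d,\qquad 1\le s\le r,\qquad |d|\le\frac n{2r},
\end{equation}
where $d<0$ if $s=1$, and $d\ge0$ if $s=r$. Let $d_+=\max\{d,0\}$.

There are two obstructions, both coming from a sparse set $A$ of about $sn/r$ vertices. First, all but $O(d_+)$ vertices of $A$, apart from a negligible number, may have to lie in random copies of $K_s$. This leads to
\[
\pcov=n^{-2/s}\Bigl(\log\frac n{d_++1}\Bigr)^{1/\binom s2}.
\]
Second, if $|A|>sn/r$, then $A$ must contain many disjoint copies of $K_{s+1}$. Let
\[
E=\binom{s+1}2,\qquad M=\Bigl\lfloor\frac{(s+1)^2}4\Bigr\rfloor,\qquad \psi_e(q)=\bigl(n^sq^{e-1}\bigr)^{-1/(E-e)}.
\]
If $G[A]$ has density $q$, then $p=\psi_e(q)$ is the point at which one expects $qn$ copies of $K_{s+1}$ with $e$ deterministic edges. If $G[A]$ is bipartite, then $e\le M$. For odd $s$, equality requires a balanced complete bipartite subgraph, which $G[A]$ may be able to avoid. For $q\ge p_s$ we define
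\[
\Psi(q)=\begin{cases}
\psi_M(q)&\text{for even }s,\\
\min\bigl\{\psi_{M-1}(q),\ \max\{\psi_M(q),\,n^{-1}q^{-(s-1)/2}\}\bigr\}&\text{for odd }s.
\end{cases}
\]
This function is decreasing, and $\psi_M(q)\le\Psi(q)\le\psi_{M-1}(q)\le p_s=\Psi(p_s)$. Finally, let
\[
\ppack=\begin{cases}
(|d|/n^{s+1})^{1/E}&\text{if }d\le-np_s,\\
p_s&\text{if }|d|\le np_s,\\
\Psi(d/n)&\text{if }d\ge np_s,
\end{cases}
\qquad
\hat p=\begin{cases}
|d|/n^2&\text{if }s=1,\\
\max\{\pcov,\ppack\}&\text{if }1<s<r,\\
\pcov&\text{if }s=r.
\end{cases}
\]

\begin{thm}\label{t:main}
For every $r\ge2$ there is $C$ with the following property. Let $r\mid n$, let $\delta$ be as in~\eqref{e:delta}, and let $G$ be an $n$-vertex graph with $\delta(G)\ge\delta$. If $p\ge C\hat p$ and $pn^2\to\infty$, then w.h.p.\ $G\cup\Gnp$ has a $K_r$-factor.
\end{thm}

The condition $pn^2\to\infty$ matters only if $s=1$ and $d$ is bounded.

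To state the lower bound, let $Z(k)$ be the following assertion. There is $B$ such that for every large $x$ some bipartite $K_{k,k}$-free graph has $m\in[x,Bx]$ vertices, has minimum degree at least $m^{1-1/k}/B$, and any $j<k$ of its vertices have at most $Bm^{1-j/k}$ common neighbours. This is a pseudorandom form of the conjecture that the bound of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST} is tight for $K_{k,k}$. It is true for $k=2,3$ and open for $k\ge4$.

\begin{thm}\label{t:lower}
For all $r\ge2$ and $\eps>0$ there is $c>0$ such that the following holds for all large $n$ divisible by $r$ and all $\delta$ as in~\eqref{e:delta}. If $s=2a+1$ is odd, $7\le s<r$ and
\begin{equation}\label{e:window}
n^{1-\varphi}<d<n^{1-(a^2-a-1)/(a^3-2a)},
\end{equation}
assume $Z(a+1)$; otherwise assume nothing. Then there is an $n$-vertex graph $G$ with $\delta(G)\ge\delta$ such that, for $p\le c\hat p$, the graph $G\cup\Gnp$ has a $K_r$-factor with probability less than $\eps$.
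\end{thm}

\begin{cor}
For $r\le7$ the threshold is $\hat p$ for every minimum degree. For every $r$ it is $\hat p$ outside the windows~\eqref{e:window}.
\end{cor}

For example, for $r=4$ and $\delta=n/4+d$ the threshold is as follows.
\[
\begin{array}{c|c|c|c}
d\le-n^{2/5}&|d|\le n^{2/5}&n^{2/5}\le d\le\sqrt{n/\log n}&d\ge\sqrt{n/\log n}\\ \hline
\rule{0pt}{14pt}|d|^{1/6}n^{-2/3}&n^{-3/5}&(nd^2)^{-1/3}&n^{-2/3}\log^{1/3}(n/d)
\end{array}
\]
We do not determine the threshold unconditionally inside~\eqref{e:window}. The first such window is $n^{20/27}<d<n^{16/21}$, for $s=7$. In all of them our unconditional bounds differ by a factor $O(n^{1/273})$.

The main new ingredient is Lemma~\ref{l:pack}, which finds disjoint copies of $K_{s+1}$ at the optimal probability. The corresponding lemma in~\cite{AKR} uses one deterministic edge per clique, whereas we need up to $M$. Counting complete bipartite subgraphs is not enough for this, because they may all pass through a few small vertex sets. We show that such concentration produces a different complete bipartite graph which does at least as well. The argument uses conditionally independent copies, as in the entropy approach to Sidorenko's conjecture~\cite{Sz}. Its conclusion is a form of balanced supersaturation in the spirit of~\cite{MS}.

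The second ingredient is an absorber whose capacity is polynomial in $d/n$ and which costs no logarithmic factor. The division of $G$ into almost independent sets and a non-extremal remainder follows~\cite{AKRT}. Our proofs do not use Theorem~\ref{t:known}.

Section~\ref{s:prelim} collects tools, and Section~\ref{s:lower} proves Theorem~\ref{t:lower}. In Section~\ref{s:upper} we state four lemmas and deduce Theorem~\ref{t:main}. These lemmas are proved in Sections~\ref{s:extremal}--\ref{s:nonext}.

\section{Preliminaries}\label{s:prelim}

Throughout, $r$ is fixed and $n$ is large. We write $\alpha\ll\beta$ if $\alpha$ is sufficiently small in terms of $\beta$. A vertex counts as one of its own non-neighbours, so under~\eqref{e:delta} it has at most $sn/r-d$ of them. We often expose $\Gnp$ in a bounded number of independent rounds, which only affects constants.

\subsection{Probabilistic bounds}
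We use the inequalities of Chernoff, Harris, Janson and McDiarmid (see~\cite{JLR}). We also use the Efron--Stein inequality (see~\cite{BLM}) in the form
\begin{equation}\label{e:ES}
\operatorname{Var}f(\Gamma)\le\E\sum_{e\in\Gamma}\bigl(f(\Gamma)-f(\Gamma-e)\bigr)^2,\qquad\Gamma=\Gnp.
\end{equation}

\begin{lemma}\label{l:spread}
Let $H$ be a graph and let $F$ be a graph on $[k]$. Let $\nu$ be a measure of total mass $|\nu|$ on injections $[k]\to V(H)$ which map all non-edges of $F$ to edges of $H$. Suppose that for each non-empty $S\subseteq[k]$, the injections with any given restriction to $S$ have mass at most $p^{e_F(S)}/T$. If $|\nu|T\to\infty$, then w.h.p.\ adding random edges with probability $p$ to $H$ yields $|\nu|T/(2(k+1)^k)$ disjoint copies of $K_k$.
\end{lemma}

\begin{proof}
Call $\phi$ present if $\phi(F)$ lies in the random graph. Let $w_\phi=\nu(\phi)p^{-e(F)}$ if $\phi$ is present, and $w_\phi=0$ otherwise. Let $W_\phi$ be the sum of $w_{\phi'}$ over all $\phi'$ whose image meets that of $\phi$. Put $Z=\sum w_\phi$ and $Q=\sum w_\phi W_\phi$, so that $\E Z=|\nu|$.

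For fixed $\phi$, classify the maps $\phi'$ meeting it by the set $S$ that they send into the image of $\phi$, and by their restriction to $S$. There are at most $(k+1)^k$ classes, and $\phi(F)$ and $\phi'(F)$ share at most $e_F(S)$ edges. Hence $\E Q\le(k+1)^k|\nu|/T$.

Let $Y$ be the largest number of present maps with disjoint images. Give each present $\phi$ an exponential clock of rate $w_\phi$, and keep it if it rings before all other maps meeting it. This shows that $Y\ge\sum w_\phi/W_\phi\ge Z^2/Q$. By Cauchy--Schwarz, $\E Y\ge(\E Z)^2/\E Q\ge|\nu|T/(k+1)^k$. Finally, \eqref{e:ES} gives $\operatorname{Var}Y\le k^2\E Y$, and Chebyshev's inequality completes the proof.
\end{proof}

Taking the uniform measure, and noting that $j\mapsto n^jp^{\binom j2}$ is log-concave, we obtain the following.

\begin{cor}\label{c:random}
For $s\ge1$ there is $K$ such that, if $D\to\infty$ and $KD\le\min\{n,n^{s+1}p^E\}$, then w.h.p.\ $\Gnp$ contains $D$ disjoint copies of $K_{s+1}$.
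\end{cor}

\subsection{Almost spanning tilings}
The next lemma comes from stopping the fragmentation process of~\cite{FKNP,PP} early. We use the minimal fragments of Park and Pham~\cite{PP}.

\begin{lemma}\label{l:almost}
For $s\ge2$ there is $C$ such that the following holds. If $s\mid n$, $0<\eta\le1/2$ and $p\ge Cn^{-2/s}(\log(1/\eta))^{1/\binom s2}$, then w.h.p.\ $\Gnp$ contains disjoint copies of $K_s$ leaving fewer than $\eta n$ vertices uncovered.
\end{lemma}

\begin{proof}
For $\eta\le n^{-1/2}$ this follows from~\cite{JKV}, so let $\eta>n^{-1/2}$. Heckel~\cite{He} and Riordan~\cite{Ri} proved that for $s\ge3$ and $p\le n^{-2/s+o(1)}$ one can couple $\Gnp$ with a binomial random $s$-graph of density $(1-o(1))p^{\binom s2}$ so that w.h.p.\ all hyperedges span cliques. It therefore suffices to find a large matching in a random $s$-graph of density $O(n^{1-s}\log(1/\eta))$.

Let $\mu$ be a measure of mass at most $1$ on sets of at most $m$ hyperedges, with $\mu\{A:A\supseteq T\}\le\sigma^{|T|}$ for all $T$. The uniform measure on perfect matchings is an example, with $m=n/s$ and $\sigma=O(n^{1-s})$. Let $W$ be a random $s$-graph of density $16\sigma$. For $A$ in the support of $\mu$, let $T(A,W)\subseteq A$ be a smallest set $A'\setminus W$ with $A'$ in the support and $A'\subseteq A\cup W$.

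For each set $Z$ containing a member of the support, fix such a member $A_Z$. If $T=T(A,W)$ and $Z=W\cup T$, then minimality gives $T\subseteq A_Z$. Moreover, the outcome $W$ is at most $(16\sigma)^{-|T|}$ times as likely as the outcome $Z$. Summing over $Z$ and $T\subseteq A_Z$, we see that the expected mass of the sets $A$ with $|T(A,W)|>m/2$ is at most $2^m16^{-m/2}=2^{-m}$.

Discard these sets, and replace every other $A$ by $T(A,W)$. The new measure satisfies our assumptions with $m/2$ in place of $m$. After $\lceil\log_2(2/\eta)\rceil$ independent rounds, w.h.p.\ some mass remains. Then the union of the sets $W$ contains all but at most $\eta n/(2s)$ edges of a perfect matching.
\end{proof}

\subsection{Embedding rooted patterns}
We use the following standard consequence of H\"older's inequality. If $\mathcal F\subseteq[n]^k$ has density $\rho$, then at least $\rho^{h^k}n^{hk}$ arrays $(v_{ij})_{i\in[k],j\in[h]}$ satisfy $(v_{1j_1},\dots,v_{kj_k})\in\mathcal F$ for all $j_1,\dots,j_k$. Only $O(n^{hk-1})$ of them repeat a vertex. We refer to this as \emph{blowing up}.

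A \emph{pattern} is a graph $F$ with a (possibly empty) independent set $R$ of \emph{roots}. For $U\subseteq V(F)$ let
\[
f(U)=|U\setminus R|-\frac2s\,e_F(U).
\]
Adapting a term of Spencer~\cite{Sp}, we call the pattern \emph{safe} if $f(U)>0$ whenever $U\not\subseteq R$, and $f(U)\ge1$ whenever $U$ is non-empty and disjoint from $R$. The following patterns are safe.
\begin{enumerate}
\item[(S1)] An unrooted union of cliques of order at most $s$ which are disjoint, except that some of them may share one common vertex.
\item[(S2)] A clique of order at most $s-1$, rooted at one vertex.
\item[(S3)] The result of identifying the roots of a safe pattern with vertices of another safe pattern, keeping the roots of the latter.
\end{enumerate}
Indeed, (S1) and (S2) follow from $j-1-\frac2s\binom j2=(j-1)(1-j/s)$, and in (S3) the function $f$ is additive.

A \emph{task} consists of a safe pattern whose roots are vertices of $[n]$, together with a family of injections $V(F)\setminus R\to[n]$, called \emph{placements}. Its \emph{density} is the number of placements divided by $n^{v(F)-|R|}$.

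\begin{lemma}\label{l:tasks}
For all $s$ and $h$ there is $c>0$ such that the following holds for $\rho\ge n^{-1/(3s)}$ and $p\ge n^{-2/s}$. Suppose we are given at most $c\rho^3n$ tasks of density at least $\rho$, whose patterns have at most $h$ vertices, and no vertex is a root of more than $h$ tasks. Then w.h.p.\ one can choose a placement for each task so that all patterns are mapped into $\Gnp$, and the placements avoid each other and all roots.
\end{lemma}

\begin{proof}
Haxell~\cite{Ha} proved that hypergraphs $\mathcal H_1,\mathcal H_2,\dots$ with edges of size at most $h$ have pairwise disjoint representatives, provided that for every $k\ge1$ the union of any $k$ of them has no vertex cover of size at most $(2h-1)(k-1)$. So let $p=n^{-2/s}$, and fix $k$ tasks and a set $Y$ of $2hk$ vertices. In each task, at least half of the placements avoid $Y$ and all roots. We bound the probability that none of these is present.

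Pass to $\Omega(k)$ of the tasks having the same pattern and disjoint roots. We may assume that this pattern has an edge. Placements from different tasks can only share edges between non-roots, where $f\ge1$. For placements from the same task we have $f\ge1/s$. Hence the parameters of Janson's inequality satisfy
\[
\bar\Delta/\mu^2=O\bigl(\rho^{-2}(n^{-1}+k^{-1}n^{-1/s})\bigr),
\]
and the probability is at most $\exp(-\Omega(\rho^2\min\{n,kn^{1/s}\}))$. There are $\exp(O(k\log(en/k)))$ choices for the tasks and for $Y$. Since $k\le c\rho^3n$ and $\rho^2n^{1/s}\ge n^{1/(3s)}$, the union bound applies.
\end{proof}

\section{Lower bounds for the threshold probability}\label{s:lower}

In this section we prove Theorem~\ref{t:lower}. Given a graph $H$ on a set $A$ of $sn/r+g$ vertices, let $G_H$ be the $n$-vertex graph consisting of $H$ and all pairs not contained in $A$. Then $\delta(G_H)=(1-s/r)n-g+\delta(H)$. Every $K_r$-factor on these $n$ vertices satisfies
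\begin{equation}\label{e:sum}
\sum_K\bigl(|K\cap A|-s\bigr)=g.
\end{equation}
In particular, for $g>0$ it yields at least $g/r$ disjoint copies of $K_{s+1}$ in $A$.

\subsection{The covering term}
Let $s\ge2$, let $H$ be empty, and let $g=-d_+$ and $p=c\,\pcov$. Let $X$ count the vertices of $A$ lying in no copy of $K_s$ in $\Gnp[A]$. Put $x=(d_++1)/n\le0.6/r$. By Harris' inequality, for small $c$,
\[
\E X\ge|A|\exp\bigl(-2n^{s-1}p^{\binom s2}\bigr)\ge\frac{(s-1)n}r\,x^{2c}\ge\max\{1.5(s-1)d_+,\ n^{0.9}\}.
\]
The expected number of pairs of copies of $K_s$ sharing an edge (equal copies included) is $n^{1+o(1)}$, so~\eqref{e:ES} gives $\operatorname{Var}X\le n^{1+o(1)}$. Thus w.h.p.\ $X/(s-1)\ge d_++n^{0.8}$. Also, w.h.p.\ $\Gnp$ has only $n^{o(1)}$ copies of $K_{s+1}$. The left side of~\eqref{e:sum} would then be at most $-X/(s-1)+n^{o(1)}<g$, so there is no $K_r$-factor.

\subsection{Below a transition point}
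Let $d<0$, let $H$ be empty, and let $g=|d|$. By Markov's inequality, a $K_r$-factor exists with probability at most $rn^{s+1}p^E/|d|$. This settles the case $s=1$, and gives the term $\ppack$ for $d\le-np_s$.

\subsection{At and above a transition point}
It remains to treat $d\ge-np_s$ when $\ppack\ge\pcov$. Then $3\le s<r$. With $q=\max\{d/n,p_s\}$ we have $\ppack=\Psi(q)\ge n^{-2/s}$, which forces $q=o(1)$. Let $g=\lceil qn\rceil$. We will construct a random graph $H$ with $\delta(H)\ge2g$ w.h.p., such that the expected maximum number of disjoint copies of $K_{s+1}$ in $H\cup\Gnp[A]$ is $O(cqn)$. By Markov's inequality, some outcome $G_H$ is then as required.

First, as in~\cite{AKR}, let $H$ be a balanced random bipartite graph of density $10rq$. For $p\le c\psi_M(q)\le q$, the expected number of copies of $K_{s+1}$ is
\[
O\Bigl(\sum_{e\le M}n^{s+1}q^ep^{E-e}\Bigr)=O(n^{s+1}q^Mp^{E-M})=O(cqn).
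\]
So $\psi_M(q)$ is always a lower bound, which settles even $s$.

Let $s=2a+1$. Then $M=(a+1)^2$ and $E-M=a^2+a$. The inequality $1/(nq^a)\le\psi_M(q)$ is equivalent to $n^{a^2-a-1}q^{a^3-2a}\ge1$. Hence for $a\ge3$ we have $\Psi(q)=\psi_M(q)$ outside~\eqref{e:window}. Inside~\eqref{e:window},
\[
\frac{\Psi(q)}{\psi_M(q)}\le\Bigl(\frac q{\psi_M(q)}\Bigr)^{1/(a^2+a+1)}\le n^{1/((a^3-2a)(a^2+a+1))}\le n^{1/273},
\]
as claimed in the introduction.

Now assume $Z(k)$ for $k=a+1$. Among the graphs it provides, choose $\Gamma$ with the largest order $m$ such that $m\le|A|$ and $20rBqm^{1/k}\le1$. Replace its vertices by classes of nearly equal size which partition $A$. The classes have size $O(1+nq^k)$. Let $H$ be obtained by keeping each edge of this blow-up with probability $20rBqm^{1/k}$. All expected degrees are at least $10qn$, so w.h.p.\ $\delta(H)\ge2g$.

A bipartite graph $F$ on $2k$ vertices has $O(m^{2k-e(F)/k})$ embeddings into $\Gamma$, as one sees by embedding its smaller side first. It has none if $e(F)=M$. Let $p\le c\min\{\psi_{M-1}(q),1/(nq^a)\}$, so that $p\le cq$. The expected number of copies of $K_{s+1}$ meeting $s+1$ different classes is
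\[
O(n^{s+1}q^{M-1}p^{E-M+1})=O(cqn).
\]
Every other copy contains a random edge inside a class, and the expected number of such edges is $O(np+n^2q^kp)=O(cqn)$. Together with the bound $\psi_M(q)$, this gives the lower bound $\Psi(q)$.

Finally, $Z(2)$ is witnessed by incidence graphs of projective planes. For $Z(3)$ and a prime $Q$, take two copies of $\mathbb F_{Q^2}\times\mathbb F_Q^*$, and join $(X,x)$ to $(Y,y)$ when $(X+Y)^{Q+1}=xy$. This is the bipartite projective norm graph. It is $(Q^2-1)$-regular, and it is $K_{3,3}$-free by~\cite{ARS}. Two vertices $(X,x)$ and $(X',x')$ on one side have at most $Q+1$ common neighbours: there are none if $X=X'$, and otherwise $(X+Y)/(X'+Y)$ determines $Y$ and has prescribed norm. This proves Theorem~\ref{t:lower}.\qed

\section{The upper bound modulo the main lemmas}\label{s:upper}

Our first lemma produces the larger cliques.

\begin{lemma}\label{l:pack}
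For $2\le s<r$ there are $\beta,C>0$ such that the following holds. Let $H$ be a graph whose order is between $n/(2r)$ and $n$, with $\Delta(H)\le\beta n$ and $\delta(H)\ge D\ge\max\{np_s,\log n\}$. If $p\ge C\max\{n^{-2/s},\Psi(D/n)\}$, then w.h.p.\ adding random edges with probability $p$ to $H$ yields $2D$ disjoint copies of $K_{s+1}$.
\end{lemma}

For the absorber, write $r=(\ell-1)s+t$ with $0\le t<s$. An $n$-vertex graph is \emph{$\rho$-rich} if it satisfies one of the following.
\begin{enumerate}
\item[(R1)] Any $\ell-1$ vertices have at least $\rho n$ common neighbours.
\item[(R2)] We have $t=0$ and $r\ge\max\{2s,3\}$, and the common neighbourhood of any $\ell-2$ vertices spans at least $\rho n^2$ edges.
\end{enumerate}

\begin{lemma}\label{l:absorb}
For $1\le s\le r$ there is $K_0$ such that the following holds. Let $G$ be $\rho$-rich, where $n^{-1/K_0}\le\rho\le1/2$, and let $G_1,G_2$ be independent copies of $G_{n,n^{-2/s}}$. Then w.h.p.\ $G_1$ determines a set $A$ with $|A|\le\rho n$ and $r\mid|A|$ which has the following property. For each fixed set $X$ disjoint from $A$ with $|X|\le\rho^{K_0}n$ and $r\mid|X|$, w.h.p.\ (over $G_2$) the graph $(G\cup G_1\cup G_2)[A\cup X]$ has a $K_r$-factor.
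\end{lemma}

The next lemma deals with the non-extremal case. It is essential that it involves no logarithmic factor.

\begin{lemma}\label{l:nonext}
Let $1\le s<r$ and $1/C\ll\eps\ll\gamma\ll1/r$. Let $r\mid n$, and let $G$ be an $n$-vertex graph with $\delta(G)\ge(1-s/r-\eps)n$ in which every set of at least $(s/r-\gamma)n$ vertices spans at least $\gamma n^2$ edges. If $p\ge Cn^{-2/s}$ and $pn^2\to\infty$, then w.h.p.\ $G\cup\Gnp$ has a $K_r$-factor.
\end{lemma}

From Lemmas~\ref{l:pack} and~\ref{l:nonext} we will derive an approximate version of Theorem~\ref{t:main}.

\begin{lemma}\label{l:near}
For $r\ge2$ there is $\eps>0$ such that for every $K\ge1$ there is $C$ with the following property. Under the hypotheses of Theorem~\ref{t:main}, if $|d|\le\eps n$, then w.h.p.\ $G\cup\Gnp$ contains disjoint copies of $K_r$ leaving fewer than $\eta n$ vertices uncovered, where $\eta=((d_++1)/n)^K$.
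\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $\eps$ from Lemma~\ref{l:near}; we may assume that it is small. For $d\ge\eps n/2$ we have $\hat p=\Theta(n^{-2/s})$, so the range $d>\eps n$ follows from the case $d=\lfloor\eps n\rfloor$. For $d<-\eps n$ we have $\hat p=\Theta(n^{-2/(s+1)})$, and we use that same case with $s+1$ in place of $s$. So let $|d|\le\eps n$, and put $K=3K_0$.

If $d_++1\le n^{1-1/K}$, then $\eta\le1/n$ and Lemma~\ref{l:near} gives a $K_r$-factor. Otherwise let $\rho=d/(2n)\ge n^{-1/K_0}$. Any $\ell-1$ vertices have at least $n-(\ell-1)(sn/r-d)\ge d$ common neighbours, so $G$ is $\rho$-rich. Take $A$ from Lemma~\ref{l:absorb}.

The graph $G-A$ satisfies our hypothesis with $\lfloor d/2\rfloor$ in place of $d$, and this changes $\hat p$ by a bounded factor only. Applying Lemma~\ref{l:near} with fresh random edges, we cover $G-A$ by disjoint copies of $K_r$ except for a set $X$ with $|X|\le(2\rho)^Kn\le\rho^{K_0}n$. Finally we expose $G_2$ and cover $A\cup X$.
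\end{proof}

\section{Graphs with almost independent sets}\label{s:extremal}

\begin{proof}[Proof of Lemma~\ref{l:near}]
For $s=r$ this is Lemma~\ref{l:almost}, so let $s<r$.

\subsubsection*{The partition}
Choose $\eps=\gamma_0\ll\gamma_1\ll\dots\ll\gamma_{r+1}\ll1/r$. Let $k\ge0$ be maximal such that there are disjoint sets $A_1^0,\dots,A_k^0$ of size $sn/r$, each spanning at most $\gamma_kn^2$ edges. Let $A_0^0$ be the set of remaining vertices. Put $r_0=r-ks$, $r_1=\dots=r_k=s$ and $\gamma=\gamma_{k+1}$, and choose $\gamma_k\ll\xi\ll\beta\ll\gamma$.

For $i\ge1$ let $A_i$ consist of the vertices with at most $\beta n$ neighbours in $A_i^0$. No vertex has more than $(s/r+\eps)n$ non-neighbours, so these sets are disjoint. Let $A_0$ consist of all other vertices. The same degree bound shows that for $i\ge1$ at most $3\gamma_kn^2$ non-edges leave $A_i^0$. This gives the following properties.
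\begin{enumerate}
\item[(P1)] $|A_i\triangle A_i^0|\le\xi^2n$ for $0\le i\le k$, and at most $\xi^2n^2$ non-edges join different parts.
\item[(P2)] For $i\ge1$, a vertex of $A_i$ has at most $2\beta n$ neighbours in $A_i$ and at most $2\beta n$ non-neighbours outside $A_i$.
\item[(P3)] A vertex of $A_0$ has at least $\beta n/2$ neighbours in each $A_i$ with $i\ge1$.
\item[(P4)] If $r_0\ge s$, then any $(s/r-\gamma/4)n$ vertices of $A_0$ span at least $\gamma n^2/2$ edges.
\end{enumerate}
Here (P4) follows from (P1) and the maximality of $k$. Let $B$ be the set of vertices of $A_0$ with more than $\beta n$ non-neighbours outside $A_0$. By (P1), $|B|\le\xi n$. Put $g_i=|A_i|-r_in/r$, so that $\sum g_i=0$ and $|g_i|\le\xi^2n$.

\subsubsection*{The larger cliques}
Let $i\ge1$ and $g=g_i>0$. We claim that w.h.p.\ $A_i$ contains $g$ disjoint copies of $K_{s+1}$. Note that $G[A_i]$ has minimum degree at least $D=g+d$ and maximum degree at most $2\beta n$.

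Let $s=1$. If $g\le2|d|$, we use Corollary~\ref{c:random}. Otherwise $D\ge g/2$, and any maximal matching in $G[A_i]$ is large enough.

Let $s\ge2$. If $d>\max\{np_s,\log n\}$, then Lemma~\ref{l:pack} applies, since $\Psi(D/n)\le\Psi(d/n)$ and $D\ge g$. Otherwise put $D_0=\max\{|d|,np_s,\log n\}$, and observe that $n^{s+1}\hat p^E=\Omega(D_0)$. If $g\le2D_0$, we use Corollary~\ref{c:random}. If $g>2D_0$, then $D\ge g/2\ge D_0$ and $\Psi(D/n)\le p_s\le\hat p$, so Lemma~\ref{l:pack} applies again.

\subsubsection*{Balancing the parts}
Match the units of surplus with the units of deficit. This gives a list of pairs $(i,j)$ with $g_i>0>g_j$, in which each index $h$ occurs $|g_h|$ times. For each pair we seek a copy of $K_r$ with $r_i+1$ vertices in $A_i$, with $r_j-1$ vertices in $A_j$, and with $r_h$ vertices in every other $A_h$.

If $i\ge1$, this copy is rooted at one of the copies of $K_{s+1}$ just found. If $i=0$ and $r_0=0$, it is rooted at one of the $g_0$ vertices of $A_0$. If $i=0$ and $r_0>0$, it has no root. Different copies get disjoint roots. If $r_0>0$, we also seek for each $v\in B$ a copy of $K_r$ rooted at $v$ with $r_h$ vertices in every $A_h$.

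We claim that these are tasks whose density is bounded from below in terms of $\beta$. In each part $A_h$ with $h\ge1$ in which we need new vertices, there are at least $\beta n/2$ common neighbours of the roots, by (P2) and (P3). We pick one of them, to be blown up to a random clique of order at most $s$. If $r_0>0$, write $r_0=(\ell_0-1)s+t_0$ with $0\le t_0<s$, and proceed in $A_0$ as follows.
\begin{itemize}
\item For a pair $(i,j)$ we pick a copy of $K_{\ell_0}$ in the common neighbourhood of the roots. If $\ell_0\ge2$, the first $\ell_0-2$ vertices are chosen greedily. They leave at least $(s/r-\gamma/4)n$ candidates, and (P4) provides the last edge. A blow-up with classes of size at most $s$ has room for $r_0+1$ vertices.
\item For $v\in B$ we greedily pick a copy of $K_{\ell_0-1}$ in $N(v)$. Since $v$ has at most $(s/r+\eps-\beta)n$ non-neighbours in $A_0$, there are at least $\beta n/2$ choices in each step. If $t_0\le1$, its blow-up has room for $r_0-1$ vertices. If $t_0\ge2$, we also pick one of its at least $n/r$ common neighbours in $A_0$. This vertex is blown up to $t_0-1$ vertices, which are to form a random clique with $v$.
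\end{itemize}
By (P1) and $\xi\ll\beta$, most of these choices involve no non-edge between different parts. Blowing up gives the claimed density, and the patterns are safe by (S1)--(S3). There are $O(\xi n)$ tasks, so Lemma~\ref{l:tasks} provides all the desired cliques, pairwise disjoint.

\subsubsection*{Covering the rest}
After removing these cliques we have parts $A_h'$ of sizes $r_hN$, where $N=n/r-O(\xi n)$. Every remaining vertex has at most $2\beta n$ non-neighbours outside its own part.

With fresh random edges we find more than $N-\eta n/r$ disjoint copies of $K_{r_h}$ in each non-empty $A_h'$. For $r_h=1$ this is trivial, and for $2\le r_h\le s$ it follows from Lemma~\ref{l:almost} and $p\ge C\pcov$. If $r_0>s$, then Lemma~\ref{l:nonext} applies to $G[A_0']$ by (P4), with $r_0$, $\gamma/8$ and $O(\xi)$ in place of $r$, $\gamma$ and $\eps$.

Keep the same number $N'>N-\eta n/r$ of cliques in each part, and merge these families one at a time. At each stage a clique fails to be completely joined to at most $2r\beta n<N'/2$ cliques of the other family. So Hall's theorem provides a perfect matching between the two families. We end with $N'$ copies of $K_r$, and fewer than $\eta n$ vertices remain.
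\end{proof}

\section{Many disjoint cliques}\label{s:pack}

In this section we prove Lemma~\ref{l:pack}. Put $a=\lfloor s/2\rfloor$ and $b=s+1-a$. Thus $ab=M$ for even $s$, and $ab=M-1$ for odd $s$.

\subsection{Some inequalities}
In the next lemma $\kappa$ and $\pi$ stand for the exponents in $D/n=n^{-\kappa}$ and $p=n^{-\pi}$.

\begin{lemma}\label{l:ineq}
Let $s\ge4$, $\kappa\le\varphi$, $\pi\le2/s$ and $(M-1)\kappa+(E-M)\pi\le s$. Define $\Lambda_j$ by
\[
a\Lambda_j=a+j-1-(aj-1)\kappa-\tbinom j2\pi.
\]
Then the following hold with a margin depending only on $s$. In {\rm(iii)--(v)}, $2\le j<b$ and $k=b-j$.
\begin{enumerate}
\item[(i)] $\Lambda_2>1-\kappa$.
\item[(ii)] $\Lambda_h>(a-1)\pi/2$ for $1\le h<b$.
\item[(iii)] $a\Lambda_h+k\Lambda_{j+1}>\binom{a+k}2\pi$ for $0\le h\le j$.
\item[(iv)] $\kappa+k\Lambda_{j+1}>\binom{k+1}2\pi$.
\item[(v)] $\Lambda_{j+1}>0$, and $\Lambda_{j+1}>k\pi/2$ if $k\ge2$.
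\end{enumerate}
\end{lemma}

\begin{proof}
In each inequality the difference of the two sides is non-increasing in $\kappa$ and in $\pi$. So we may assume that $(\kappa,\pi)$ lies on the compact segment given by $(M-1)\kappa+(E-M)\pi=s$ and $\kappa\le\pi\le2/s$. Let $\omega=\pi-\kappa$ and $\theta=1-a\kappa$. At the ends of the segment, $(\omega/\pi,\theta/\pi)$ takes the following values.
\[
\begin{array}{c|c|c}
&\kappa=\pi=\varphi&\pi=2/s\\ \hline
\rule{0pt}{15pt}s\text{ even}&\bigl(0,\frac{a-1}{2a}\bigr)&\bigl(\frac{a-1}{a^2+a-1},\frac{a(a-1)}{a^2+a-1}\bigr)\\
\rule{0pt}{15pt}s\text{ odd}&\bigl(0,\frac{2a}{2a+1}\bigr)&\bigl(\frac{2a-1}{2a(a+2)},\frac{3a+1}{2a+4}\bigr)
\end{array}
\]
Hence $0\le(a+2)\omega<\pi$ and $\theta>0$, and
\[
a\omega\le\theta<\frac{a\pi}4\quad(s\text{ even}),\qquad\frac\pi2+a\omega\le\theta<\frac{a\pi}2\quad(s\text{ odd}).
\]

Part (i) says that $\theta>\omega$. Let $\sigma_h=a\Lambda_h-\binom a2\pi$. This is concave in $h$, and $\sigma_h-\sigma_{h+1}=h\pi-\theta$. Moreover $\sigma_b=0$ for even $s$, and $\sigma_b=-\omega$ for odd $s$. We have $\sigma_1>0$ because $\kappa\le\pi\le1/a$, and $\sigma_{b-1}=\sigma_b+(b-1)\pi-\theta>0$. This gives (ii).

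Let $\Phi_h$ be the difference of the two sides of (iii). By concavity it suffices to consider $h=j$ and $h=0$. Putting $\Delta=\Lambda_{j+1}-\theta-(a-j)\pi$, we have
\[
\Phi_j=\sigma_b+k\Delta,\qquad\Phi_0=\Phi_j+\tbinom j2\pi-j\theta.
\]

Suppose first that $j\le a$. Substituting $1=\theta+a\kappa$ gives $a\Delta=j\theta+R$, where
\[
R=(j-1)\Bigl(a-1-\frac j2\Bigr)\pi-(a^2-a+1)\omega\ge(a-2)\pi-(a^2-a+1)\omega\ge(a-5)\omega.
\]
So $a\Delta\ge2\theta-3\omega$. This is positive, and it exceeds $a\omega$ for odd $s$. Thus $\Phi_j>0$. Next,
\[
\Phi_0=\sigma_b+\frac kaR+j\Bigl(\frac{(j-1)\pi}2-\frac{(a-k)\theta}a\Bigr).
\]
For even $s$ we have $a-k=j-1$. The last term then exceeds $\pi/2>2\omega$, while $kR/a\ge-2\omega$ (note that $k=1$ if $a=2$). For odd $s$ we have $a-k=j-2$. The last term is then at least $\pi>4\omega$, while $\sigma_b+kR/a\ge-4\omega$. So $\Phi_0>0$.

We turn to (iv), still for $j\le a$. For even $s$, the inequality $\Delta>0$ says that $\Lambda_{j+1}>\theta+(k-1)\pi$. Since $\kappa+\theta\ge\pi$, the left side of (iv) exceeds $(k^2-k+1)\pi\ge\binom{k+1}2\pi$. For odd $s$, as $\kappa<2/s$, it suffices to prove the non-strict inequality at $\kappa=\pi=2/s$. There, using $j,k\le a$ and $j+k=a+2$, we get
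\[
\frac{\kappa+k\Lambda_{j+1}}{k\pi}=\frac1k+a-\frac12+\frac1a-\frac{j^2}{2a}\ge\frac{k+1}2+\frac{(a-2)^2}{2a}.
\]

The remaining case is that $s$ is odd, $j=a+1$ and $k=1$. Here $\Lambda_b=(a-1)\pi/2-\omega/a$. Therefore $\Phi_0>\Phi_j>\pi/2-3\omega/2>0$, and $\kappa+\Lambda_b-\pi\ge\pi/2-3\omega/2>0$.

Finally, (v) follows from (iv) and $\kappa\le\pi$.
\end{proof}

\subsection{A random complete bipartite graph}
Choose constants $\beta,1/C\ll1/K\ll1/r$. In the rest of this section, the constants hidden in $\lesssim$ and $\gtrsim$ depend on $r$ only, and not on $K$. Let $N=v(H)$ and $q=D/n$. We may assume that $D$ is an integer and that $p=C\max\{n^{-2/s},\Psi(q)\}$.

Consider measures on $(s+1)$-tuples of distinct vertices in which some prescribed pairs of coordinates are edges of $H$. Call the other pairs \emph{random}. By Lemma~\ref{l:spread} it suffices to find such a measure of mass $\gtrsim1$ for which, for each non-empty set $S$ of coordinates,
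\begin{equation}\label{e:goal}
\text{every value of the coordinates in $S$ has mass }\lesssim\frac{p^{e(S)}}{KD},
\end{equation}
where $e(S)$ is the number of random pairs in $S$.

For each vertex $x$ fix a set $N^+(x)$ of exactly $D$ neighbours. Choose $x_1$ uniformly, and then choose $y_1,\dots,y_a$ independently and uniformly from $N^+(x_1)$. Let $T$ be the set of all $x$ with $y_1,\dots,y_a\in N^+(x)$. Choose $x_2,\dots,x_b$ independently and uniformly from $T$. Given the $y_i$, all of $x_1,\dots,x_b$ are independent and uniform in $T$, so their roles are symmetric. Put $\tau=|T|/(nq^a)$.

For $J\subseteq[b]$ and $I\subseteq[a]$, let $P_{J,I}$ be the probability mass function of $((x_j)_{j\in J},(y_i)_{i\in I})$, evaluated at the actual outcome. Thus $P_{J,I}$ is a random variable. For $|J|=j\ge0$ we have
\begin{equation}\label{e:full}
P_{J,[a]}=\frac{|T|^{1-j}}{ND^a}=\frac nN\,\tau^{1-j}n^{-a-j}q^{-aj}.
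\end{equation}
Each $x_j$ is uniformly distributed, and for $I\ne\emptyset$
\begin{equation}\label{e:y}
P_{\emptyset,I}\le\frac{\beta n}{ND^{|I|}}\lesssim\frac1{KD^{|I|}}.
\end{equation}
As $D\le\beta n$, single coordinates satisfy~\eqref{e:goal}.

We have $\E[P_{\emptyset,I}/P_{\emptyset,[a]}]\le n^{a-|I|}$ and $\E[1/P_{J,\emptyset}]\le n^{|J|}$. By Markov's inequality there is an event $\mathcal G$ of probability at least $1/2$ on which, for all $I$ and $J$,
\begin{equation}\label{e:good}
P_{\emptyset,I}\lesssim\tau n^{-|I|},\qquad P_{J,\emptyset}\gtrsim n^{-|J|},\qquad\tau\gtrsim1.
\end{equation}
(The last bound is the case $I=\emptyset$ of the first.) Since $D\to\infty$ and $nq^a\to\infty$, we may also require that all chosen vertices are distinct on $\mathcal G$.

\subsection{The cases $s=2$ and $s=3$}
Here $a=1$, and $|T|\gtrsim D$ on $\mathcal G$. For $s=2$ we restrict the distribution of $(x_1,x_2,y_1)$ to $\mathcal G$. The only random pair is $x_1x_2$, and each of its values has mass $\lesssim1/(nD)\le p/(KD)$.

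Let $s=3$. Then $\Psi(q)=(nD^2)^{-1/3}$, and we have $D\ge n^{2/5}$ and $p\ge n^{-2/3}$. Suppose that $|T|>nDp/K$ on at least half of $\mathcal G$. On this event we use the star $(y_1,x_1,x_2,x_3)$. Pairs and triples of leaves have masses $\lesssim K/(n^2Dp)$ and $\lesssim K^2/(n^3D^2p^2)$. This suffices, since $np\to\infty$ and $n^3Dp^5\to\infty$.

Otherwise we restrict to the part of $\mathcal G$ where $|T|\le nDp/K$. Choose $y'$ uniformly from $N^+(x_1)$, discard the rare outcomes with a repeated vertex, and use the path $x_2y_1x_1y'$. The pair $y_1y'$ has mass at most $|T|/(ND^2)\lesssim p/(KD)$. The other two random pairs have mass $\lesssim1/(nD)$. The two triples containing two random pairs have mass $\lesssim1/(nD^2)$, and the whole path has mass $\lesssim1/(nD^3)$. Since $np\to\infty$, $nDp^2\to\infty$ and $nD^2p^3\ge K$, we obtain~\eqref{e:goal}.

\subsection{The case $s\ge4$}
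Put
\[
m_j=\frac{p^{\binom j2}}{KD},\qquad L_j=\bigl(n^{a+j-1}q^{aj-1}p^{\binom j2}/K\bigr)^{1/a}.
\]
Since $p\ge\psi_M(q)$, Lemma~\ref{l:ineq} applies to $q=n^{-\kappa}$ and $p=n^{-\pi}$, and $L_j=K^{-1/a}n^{\Lambda_j}$. Call a set $J$ of size $j\ge1$ \emph{light} (for a given outcome) if
\begin{equation}\label{e:light}
P_{J,I}\le\frac nN\,m_j\bigl(L_j\tau^{(j-1)/a}\bigr)^{-|I|}\qquad\text{for all }I\subseteq[a].
\end{equation}
By~\eqref{e:full}, equality always holds for $I=[a]$. Singletons are always light. Indeed, for $j=1$ both sides are log-linear in $|I|$, and for $I=\emptyset$ the inequality says that $KD\le n$.

On $\mathcal G$, a light set $J$ of size $j$ satisfies
\begin{equation}\label{e:light2}
P_{J,I}\lesssim m_jL_j^{-|I|}.
\end{equation}
Also $Dp^{a/2}\ge1$, so~\eqref{e:y} gives
\begin{equation}\label{e:y2}
P_{\emptyset,I}\lesssim p^{\binom{|I|}2}/(KD)\qquad\text{for }I\ne\emptyset.
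\end{equation}
The following claim lets us trade some of the $x_j$ for further vertices on the other side.

\begin{claim}\label{c:clone}
Let $J\subseteq J'\subseteq[b]$ with $1\le j=|J|<b$, and put $k=b-j$. Let $I'\subseteq[a]$, $i'\in[a]\setminus I'$ and $\lambda=\lambda(n)\to\infty$. Suppose that on an event $\mathcal E\subseteq\mathcal G$ of probability $\gtrsim1$, all non-empty subsets of $J$ are light and
\[
P_{J',I'\cup\{i'\}}/P_{J',I'}\lesssim1/(\lambda\tau^{1/k}).
\]
Suppose further that
\begin{enumerate}
\item[(a)] $L_h^a\lambda^kp^{\binom{a+k}2}\ge1$ for $0\le h\le j$;
\item[(b)] $\lambda^kp^{\binom{k+1}2}\ge Kq$;
\item[(c)] $k=1$ or $\lambda\ge p^{-k/2}$.
\end{enumerate}
Then there is a measure of mass $\gtrsim1$ satisfying~\eqref{e:goal}.
\end{claim}

\begin{proof}
Draw $z_1,\dots,z_k$ independently from the conditional distribution of $y_{i'}$ given the coordinates in $J'$ and $I'$. Each of them is adjacent to all $x_h$ with $h\in J$. Call a vertex \emph{admissible} if its conditional probability is at most that of $y_{i'}$, and let $u$ be the conditional probability of the set of admissible vertices.

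For every $\zeta$ we have $\mathbb P(u\le\zeta)\le\zeta$, so $u\gtrsim1$ on at least half of $\mathcal E$. On $\mathcal E$, each admissible vertex has conditional probability $o(1)$. Hence with probability $\gtrsim1$ the event $\mathcal E$ holds, and the $z$'s are admissible, distinct, and different from the $y$'s. Restrict to this event, and keep the $x_h$ with $h\in J$, all $y$'s and all $z$'s. They span a copy of $K_{j,a+k}$ in $H$, and the random pairs are those inside its two sides.

Let $S$ consist of $J_1\subseteq J$, of $I\subseteq[a]$ and of $k'$ of the $z$'s. Put $h=|J_1|$ and $i=|I|$. If $h=i=0$, then the first $z$ is distributed like $y_{i'}$, so each value has mass $\lesssim\lambda^{-(k'-1)}/(KD)$. This suffices by (c). In the other cases it is enough to show that, throughout $\mathcal E$,
\begin{equation}\label{e:need}
P_{J_1,I}\,(\lambda\tau^{1/k})^{-k'}\lesssim m_hp^{\binom{i+k'}2}.
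\end{equation}

Let $h\ge1$. By~\eqref{e:light2} and $\tau\gtrsim1$, we need $L_h^i\lambda^{k'}p^{\binom{i+k'}2}\ge1$. The logarithm of the left side is concave in $(i,k')$, so it suffices to check the corners of $[0,a]\times[0,k]$. The corner $(0,0)$ is trivial. The corners $(a,0)$, $(0,k)$ and $(a,k)$ follow from Lemma~\ref{l:ineq}(ii), from (c) and from (a), respectively.

Let $h=0$ and $i\ge1$. By log-concavity in $k'$, it suffices to prove~\eqref{e:need} for $k'=0$ and $k'=k$. The first case is~\eqref{e:y2}. In the second case, \eqref{e:good} shows that the left side is $\lesssim n^{-i}\lambda^{-k}$. So we need $n^i\lambda^kp^{\binom{i+k}2}\ge KD$. For $i=1$ this is (b), and for $i=a$ it is (a) with $h=0$. Log-concavity in $i$ gives the rest.
\end{proof}

\subsubsection*{Case 1: on at least half of $\mathcal G$, some set is not light}
For such an outcome, let $J'$ be a minimal set which is not light, and write $|J'|=j+1$. Let $I'$ be a maximal set violating~\eqref{e:light} for $J'$. Then $I'\ne[a]$, and any $i'\notin I'$ satisfies
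\[
P_{J',I'\cup\{i'\}}/P_{J',I'}\le1/(L_{j+1}\tau^{j/a}).
\]
Pass to an event $\mathcal E$ of probability $\gtrsim1$ on which $J'$, $I'$ and $i'$ are constant.

Singletons are light, so $j\ge1$. If $j=1$, then by Lemma~\ref{l:ineq}(i) the vertex $y_{i'}$ has conditional probability $o(1/D)$ on $\mathcal E$. But given the coordinates in $J'$ it has at most $D$ possible values, so $\mathcal E$ would have probability $o(1)$. Hence $j\ge2$.

Let $J\subset J'$ have size $j$, and put $k=b-j$ and $\lambda=L_{j+1}$. Since $jk\ge b-1\ge a$, we have $\tau^{j/a}\gtrsim\tau^{1/k}$ on $\mathcal E$. Parts (iii)--(v) of Lemma~\ref{l:ineq} give (a)--(c) and $\lambda\to\infty$. So Claim~\ref{c:clone} applies.

\subsubsection*{Case 2: on at least half of $\mathcal G$, all sets are light}
Restrict to this event, and suppose first that $\Psi(q)=\psi_{ab}(q)$. This always holds for even $s$. Then
\[
L_b^ap^{\binom a2}=n^sq^{ab-1}p^{E-ab}/K\ge1.
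\]
Together with Lemma~\ref{l:ineq}(ii), this gives $L_j\ge p^{-(a-1)/2}$ for all $j\in[b]$. By~\eqref{e:light2} and~\eqref{e:y2}, the copy of $K_{a,b}$ formed by all the $x$'s and $y$'s satisfies~\eqref{e:goal}.

It remains to treat odd $s$ with $\Psi(q)=\max\{\psi_M(q),1/(nq^a)\}$. Let $J=J'=[a+1]$, $k=1$ and $\lambda=nq^{a+1}$. From $1/(nq^a)\le\Psi(q)\le p_s$ and $\varphi>1/(a+1)$ we get $\lambda\ge(np_s^{a+1})^{-1/a}\to\infty$. By~\eqref{e:full} and~\eqref{e:good},
\[
P_{J,[a]}/P_{J,\emptyset}\lesssim(\lambda\tau)^{-a}.
\]
The left side is the product of the $a$ ratios $P_{J,[i]}/P_{J,[i-1]}$, so one of them is $\lesssim1/(\lambda\tau)$. On an event of probability $\gtrsim1$ it is always the same one.

We check the conditions of Claim~\ref{c:clone}. Condition (b) reads $nq^ap\ge K$, which holds. For $h=a+1$, condition (a) reads $n^sq^{M-1}p^{E-M}\ge K$, which holds as well. For $h=0$ it reads $(Dp^{(a+1)/2})^a\ge K$, which follows from $\varphi+(a+1)/s<(a+3)/s\le1$. The other values of $h$ follow by log-concavity. So Claim~\ref{c:clone} applies, and Lemma~\ref{l:pack} is proved.\qed

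\section{Absorbers}\label{s:absorb}

We now prove Lemma~\ref{l:absorb}. The global structure is Montgomery's template~\cite{Mo}, used as by Nenadov and Pehova~\cite{NP}. The local pieces rely on reachability and lattice arguments in the style of~\cite{Han,LM}, and on chains similar to those in~\cite{HMT}.

A \emph{gadget} is a safe pattern $F$ together with a second graph $J$ on the same vertex set. The edges of $J$ are to be found in $G$, and those of $F$ in the random graph. The gadget is \emph{dense} if every injection $R\to V(G)$ extends to at least $\rho^{O(1)}n^{v(F)-|R|}$ embeddings of $J$ into $G$. Since $K_0$ is large, maps with a repeated vertex are negligible in all counts below. In particular, gluing dense gadgets as in (S3) gives a dense gadget.

\begin{claim}\label{c:cover}
There is a dense gadget with one root such that $F\cup J=K_r$.
\end{claim}

\begin{proof}
Under either richness condition, the neighbourhood of the root contains $\rho^{O(1)}n^{\ell-1}$ copies of $K_{\ell-1}$. If $t\le1$, we blow such a copy up to $r-1$ vertices, with at most $s$ in each class, and let $F$ consist of the missing edges. If $t\ge2$, then (R1) holds. In this case we also choose a common neighbour of the $K_{\ell-1}$. We blow this neighbour up to $t-1$ vertices and each other vertex to $s$ vertices. The missing edges form a rooted $K_t$ and disjoint copies of $K_s$, which is a safe pattern.
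\end{proof}

A \emph{connector} is a gadget with two roots $u,v$ and set of non-roots $Q$ such that $F\cup J$ has $K_r$-factors on both $Q\cup\{u\}$ and $Q\cup\{v\}$.

\begin{claim}\label{c:connector}
There is a dense connector.
\end{claim}

\begin{proof}
Suppose first that $s=1$ and (R2) holds. Choose a common neighbour $w$ of $u$ and $v$, and extend each of the edges $uw$ and $wv$ to a copy of $K_{r+1}$. This is a dense connector with no random edges.

In all other cases we define a graph $J_0$ containing $u$, $v$ and two disjoint cliques $x_1\dots x_\ell$ and $z_1\dots z_\ell$.
\begin{itemize}
\item Under (R1), join $u$ to $x_2,\dots,x_\ell$, join $v$ to $z_2,\dots,z_\ell$, and join $x_1$ to $z_2,\dots,z_{\ell-1}$.
\item Under (R2), join $x_1$ to $z_2,\dots,z_{\ell-2}$. Add a copy of $K_\ell$ through $u$ and $x_1$, and another through $v$ and $z_1$, whose other vertices are new.
\end{itemize}
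For any images of $u$ and $v$ there are $\rho^{O(1)}n^{v(J_0)-2}$ homomorphisms $J_0\to G$. Under (R1), embed greedily in the order $x_2,\dots,x_\ell,x_1,z_2,\dots,z_\ell,z_1$. Under (R2), embed the cliques through $u$ and $v$, then $x_2,\dots,x_\ell$, and then $z_2,\dots,z_\ell$, choosing the last two vertices of each clique as an edge.

It therefore suffices to find a connector whose graph $J$ lies in a blow-up of $J_0$ in which $u$ and $v$ are not duplicated. Let $X_i$ and $Z_i$ be the classes of $x_i$ and $z_i$. We treat all classes as unlimited, so that we can always use fresh vertices. Call two vertices \emph{linked} if they are the roots of a connector in this blow-up. Call an $r$-set a \emph{tile} if its non-edges form a safe unrooted pattern.

\emph{Step 1. Two vertices $w,w'$ which are completely joined to all but one of the classes $Z_1,\dots,Z_\ell$ (the same class for both) are linked. The same holds for $X_1,\dots,X_\ell$.}
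Say they are joined to $Z_2,\dots,Z_\ell$. If $t\le1$, let $Q$ consist of $r-1$ vertices from these classes, at most $s$ from each.

If $t\ge2$, let $w_0=w$ and $w_s=w'$. In $Z_1$ choose vertices $w_1,\dots,w_{s-1}$ and sets $T_1,\dots,T_s$ of size $t-1$. Let $F$ make $T_i\cup\{w_{i-1}\}$ and $T_i\cup\{w_i\}$ cliques. For each $i$, add a copy of $K_s$ of $F$ in each of $Z_2,\dots,Z_\ell$, and let $Q_i$ be the union of $T_i$ and these copies. The cliques $Q_i\cup\{w_{i-1}\}$ form one of the required factors, and the cliques $Q_i\cup\{w_i\}$ form the other.

For safety, consider a connected set $U$ in this chain. Suppose it has $k\ge1$ vertices in $T_i$ and contains $e$ of the vertices $w_{i-1},w_i$. Then these $k$ vertices contribute $k(1-(k-1+2e)/s)$ to $f(U)$. As $k\le s-2$, the contribution is at least $1$ for $e=0$, positive for $e=1$, and at least $-(1-2/s)$ for $e=2$. So if $U$ contains $j\ge1$ of the vertices $w_i$, then
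\[
f(U)\ge1+2(j-1)/s-|U\cap R|,
\]
and the inequality is strict if $j=1$ and $|U|>1$. If $U$ contains both roots, then $j=s+1$. Hence the pattern is safe.

\emph{Step 2. Let $T=\{a_1,\dots,a_r\}$ and $T'=\{b_1,\dots,b_r\}$ be disjoint tiles in which $a_i$ is linked to $b_i$ for all $i\ge2$. If $w,w'\notin T\cup T'$ are linked to $a_1$ and $b_1$, respectively, then $w$ and $w'$ are linked.}
Take $T$, $T'$ and disjoint connectors for these $r+1$ pairs. The resulting pattern is safe by (S3). To cover $w$, use the clique $T$, and cover $w,b_1,\dots,b_r$ by their connectors. To cover $w'$, use $T'$ in the same way.

\emph{Step 3. Any two vertices of $Z=Z_1\cup\dots\cup Z_\ell$ are linked.}
Within one class this is Step 1. Consider two classes $Z_i$ and $Z_j$. Since $\ell s-2\ge r-1$, we can choose $r-1$ vertices of $Z$ with at most $s-1$ in each of $Z_i,Z_j$ and at most $s$ in each other class. Adding a vertex of $Z_i$ gives a tile, and so does adding a vertex of $Z_j$. Apply Step 2 to disjoint copies of these two tiles.

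\emph{Step 4. The vertex $u$ is linked to every $a_1\in X_1$, and $v$ is linked to every $b_1\in Z_1$.}
Under (R1) this is Step 1. Under (R2), let $T$ consist of $s$ vertices from each of the $\ell-1$ classes of the clique through $u$, with $a_1\notin T$. This is a tile completely joined to $u$. Take $w\in T\cap X_1$ and add a connector for $w$ and $a_1$. To cover $a_1$, use $T$ and let the connector cover $a_1$. To cover $u$, replace $w$ by $u$ in $T$ and let the connector cover $w$. The argument for $v$ is the same.

\emph{Step 5. The vertices $u$ and $v$ are linked.}
Let $T$ consist of a vertex $a_1\in X_1$ and $r-1$ vertices of $Z$, with at most $s$ in each class joined to $X_1$ and at most $s-1$ in each other class. This is possible, because $\ell s-2\ge r-1$ under (R1), and $\ell s-3=r+s-3\ge r-1$ under (R2) with $s\ge2$. By (S1), $T$ is a tile. Let $T'\subseteq Z\setminus T$ be a tile containing a vertex $b_1\in Z_1$. Steps 2, 3 and 4 now link $u$ and $v$.
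\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:absorb}]
Take the gadget of Claim~\ref{c:cover} as an unrooted $r$-clique, and attach its vertices by connectors to $r$ different roots. We obtain a dense gadget with a set $S$ of $r$ roots and a set $Q$ of non-roots such that both $Q$ and $Q\cup S$ have $K_r$-factors. Call it an \emph{$S$-absorber}.

Montgomery~\cite{Mo} (see also~\cite{NP}) proved that for large $m$ and $m'\le m$ there is a bipartite graph $\mathcal T$ of maximum degree at most $100$ with the following properties. Its classes are $W\cup Y$ and $Z$, where $|W|=m+m'$, $|Y|=2m$ and $|Z|=3m$, and deleting any $m'$ vertices of $W$ leaves a graph with a perfect matching. We take $m=\lceil\rho^{K_1}n\rceil$ and $m'=r\lceil\rho^{K_2}n\rceil$ for constants $K_1,K_2,K_0$, each large compared with the previous one.

Identify $W$ with a subset of $V(G)$ in which, for every root $v\in V(G)$, the gadget of Claim~\ref{c:cover} has at least $\rho^{O(1)}m^{r-1}$ placements. Such a set exists: keep each vertex with probability $m/(2n)$, apply McDiarmid's inequality, and enlarge the result to the right size. Identify $Y$ with further vertices of $G$, and the elements of $Z$ with further disjoint $(r-1)$-sets. Every edge of $\mathcal T$ now corresponds to an $r$-set $S$.

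By Lemma~\ref{l:tasks}, w.h.p.\ $G\cup G_1$ contains $S$-absorbers for all these sets, whose non-roots are disjoint from each other and from the vertices already chosen. Let $A$ be the set of all vertices used. Then $|A|=O(m)\le\rho n$ and $r\mid|A|$. Moreover, deleting any $m'$ vertices of $W$ from $A$ leaves a set with a $K_r$-factor. Indeed, we use $Q\cup S$ for the edges of a perfect matching in what remains of $\mathcal T$, and $Q$ for all other edges.

Now let $X$ be given, so that $|X|\le m'/r$. As roots we take the vertices of $X$ and any $(m'-(r-1)|X|)/r$ vertices of $W$. For each root consider the gadget of Claim~\ref{c:cover} with placements in $W$. These are at most $m'$ tasks of density at least $\rho^{O(K_1)}$, so Lemma~\ref{l:tasks} applies to $G_2$. The resulting cliques cover $X$ and exactly $m'$ vertices of $W$, and the rest of $A$ has a $K_r$-factor.
\end{proof}

\section{Graphs without large almost independent sets}\label{s:nonext}

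It remains to prove Lemma~\ref{l:nonext}. A \emph{shape} in a graph $R$ is a vector in $\{0,\dots,s\}^{V(R)}$ which has sum $r$ and is supported on a clique. The next lemma plays the role of the fractional stability theorem in~\cite{AKRT}.

\begin{lemma}\label{l:frac}
Let $s<r$ and $1/k\ll\eps\ll\gamma\ll1/r$. Let $R$ be a $k$-vertex graph with $\delta(R)\ge(1-s/r-\eps)k$ and no independent set of size at least $(s/r-\gamma)k$. Then the all-ones vector is a non-negative combination of shapes.
\end{lemma}

\begin{proof}
By Farkas' lemma it suffices to find, for each $w\colon V(R)\to\mathbb R$, a convex combination $v$ of shapes with $\langle v,w\rangle\ge\frac rk\sum_iw(i)$. Label the vertices $1,\dots,k$ so that $w$ is non-increasing. By partial summation, it suffices that $v$ puts weight at least $rx$ on the first $xk$ vertices whenever $xk\in[k]$.

Let $m=\lceil r/s\rceil-1\ge1$. A clique $u_1\dots u_{m+1}$ defines a shape with weight $s$ on $u_1,\dots,u_m$ and weight $r-ms$ on $u_{m+1}$. Let $v^0$ be obtained greedily: $u_1=1$, and $u_{i+1}$ is the first common neighbour of $u_1,\dots,u_i$. Then $u_{i+1}\le(is/r+r\eps)k$.

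For $j\in[m]$ we define $v^j$ as follows. Choose $u_1,\dots,u_{j-1}$ greedily. They have at least $(s/r-\gamma)k$ common neighbours among the first $(js/r-\gamma/2)k$ vertices. Let $u_ju_{j+1}$ be an edge among these, and continue greedily. In all of $v^0,\dots,v^m$ we have $u_i\le(\min\{is/r,1\}-\gamma/2)k$ for all $i$.

Take $\eps\ll\xi\ll\gamma$ and $v=(1-\xi)v^0+\frac\xi m\sum_{j=1}^mv^j$. If $x\ge1-\gamma/2$, then the first $xk$ vertices carry the full weight $r$. If $js/r-\gamma/2\le x\le js/r+r\eps$ for some $j\in[m]$, they carry at least $js$ in each of our shapes and at least $js+1$ in $v^j$. Their weight in $v$ is thus at least $js+\xi/m\ge rx$. For every other $x$ they carry at least $r(x+\gamma/2)$ in $v^0$, and hence at least $rx$ in $v$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:nonext}]
We first deal with $(s,r)=(1,2)$. Suppose that a maximum matching of $G$ misses at least four vertices. By the Tutte--Berge formula there is a set $S$ such that $G-S$ has at least $|S|+4$ components. Then $\delta(G)\le|S|+n/(|S|+4)$. This gives first $|S|\ge n/5$, and then $|S|\ge\delta(G)-5$. One vertex from each component forms an independent set which is too large.

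So we may assume that a maximum matching misses exactly two vertices $u$ and $v$. There are $\Omega(n^2)$ pairs which join the partner of a neighbour of $u$ to the partner of a neighbour of $v$ and would create an augmenting path. W.h.p.\ one of them is a random edge.

Now let $(s,r)\ne(1,2)$, and choose $\eps\ll\rho\ll\gamma$. If $t>0$, then $G$ satisfies (R1), because $n-(\ell-1)(s/r+\eps)n\ge n/(2r)$. If $t=0$, then any $\ell-2$ vertices have at least $(s/r-r\eps)n$ common neighbours, so $G$ satisfies (R2). Take $A$ from Lemma~\ref{l:absorb}, and put $\xi=\rho^{K_0}/3$.

Apply the degree form of the Regularity Lemma~\cite{KS} to $G-A$, with regularity parameter $\eps'\ll\xi$ and density threshold $\rho$. We obtain an exceptional set of at most $\eps'n$ vertices and a large but bounded number $k$ of clusters of equal size $n_0$. The reduced graph $R$ has minimum degree at least $(1-s/r-3\rho)k$. It has no independent set of size at least $(s/r-\gamma/2)k$, because the corresponding clusters would contain at least $(s/r-\gamma)n$ vertices and span at most $2\rho n^2$ edges. By Lemma~\ref{l:frac}, the all-ones vector equals $\sum_v\lambda_vv$, where the $v$ are shapes and $\lambda_v\ge0$.

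For each $v$ we embed $\lfloor(1-\xi)\lambda_vn_0\rfloor$ copies of $K_r$ with $v(i)$ vertices in the $i$-th cluster, all of them disjoint. The edges inside clusters are random, and they form a safe pattern by (S1). Every cluster keeps at least $\xi n_0$ unused vertices throughout. So by the counting lemma, the placements on unused vertices always have density bounded from below by a constant. Lemma~\ref{l:tasks} therefore embeds $\Omega(n)$ further cliques with each fresh copy of $G_{n,n^{-2/s}}$, and a bounded number of rounds suffices.

The set $X$ of uncovered vertices of $G-A$ has size at most $(\xi+\eps')n+O(1)\le\rho^{K_0}n$, and this size is divisible by $r$. Lemma~\ref{l:absorb} completes the $K_r$-factor.
\end{proof}

\end{document}
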